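# A short proof of multiplicity for a supercritical $p$-Laplacian Neumann problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colasuonno, Noris and Verzini proved that, for $1<p<2$ and large $q$, the Neumann problem for $-\Delta_pu+u^{p-1}=u^{q-1}$ in a ball has two nonconstant, radially nondecreasing solutions. We give a short, self-contained proof of all three of their main theorems. Both solutions come from fixed points of one map, and applying that map twice to a path replaces the deformation lemma. The later theorem of Colasuonno and Noris, that the higher-energy solution tends to $1$, reduces to one chain of inequalities.

## 1. Introduction

Let $B$ be the unit ball of $\mathbb R^N$, $N\ge1$, and let $1<p<2$ and $q>p$. We study
$$
-\Delta_pu+u^{p-1}=u^{q-1},\quad u>0\quad\text{in }B,\qquad \partial_\nu u=0\quad\text{on }\partial B. \tag{P}
$$

We identify $u\in X:=W^{1,p}_{\rm rad}(B)$ with its profile $u(r)$, which is continuous on $(0,1]$. Let $\mathcal C\subset X$ be the closed convex cone of nonnegative, nondecreasing functions. An integral without limits is an **average** over $B$:
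$$
\int u=N\int_0^1u(r)\,r^{N-1}dr,\qquad \|u\|_t^t=\int|u|^t,\qquad \|u\|^p=\|u'\|_p^p+\|u\|_p^p .
$$
Thus $\|1\|=1$. Averaging rescales norms and energies by constants and does not affect any statement below.

The results of [CNV] are phrased with a truncated power. For fixed $\ell>p$ and $s_0>2$, set
$$
f_q(s)=\begin{cases}s^{q-1},&0\le s\le s_0,\\[2pt] s_0^{q-1}+\frac{q-1}{\ell-1}s_0^{q-\ell}\,(s^{\ell-1}-s_0^{\ell-1}),&s>s_0.\end{cases}
$$
Particular values of $\ell$ and $s_0$ are chosen in [CNV]; here any values will do. With $F_q(s)=\int_0^sf_q$, the energy and the Nehari set are
$$
I_q(u)=\frac{\|u\|^p}{p}-\int F_q(u),\qquad \mathcal N_q=\Big\{u\in\mathcal C\setminus\{0\}:\ \|u\|^p=\int f_q(u)u\Big\}.
$$
Finally, let $G$ be the solution, unique by strict convexity, of
$$
-\Delta_pG+|G|^{p-2}G=0\quad\text{in }B,\qquad G=1\quad\text{on }\partial B. \tag{D}
$$

**Theorem.** *Let $N\ge1$ and $1<p<2$.*

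**(a)** *For all large $q$, problem (P) has two distinct nonconstant solutions $u_q,v_q\in\mathcal N_q$, and*
$$
I_q(u_q)=\min_{\mathcal N_q}I_q<I_q(1)<I_q(v_q).
$$

**(b)** *As $q\to\infty$, $u_q\to G$ and $v_q\to1$ in $W^{1,p}(B)$ and in $C^{0,\alpha}(\bar B)$ for every $\alpha\in(0,1)$.*

**(c)** *For every $q>p$ there are $\delta_q\in(0,1)$ and $M_q>0$ such that*
$$
I_q(w)-I_q(1)\ge M_q\|w-1\|^p\qquad\text{for all }w\in\mathcal N_q\text{ with }\|w-1\|\le\delta_q .
$$

### Previous results

The cone $\mathcal C$ was introduced by Serra and Tilli [ST]. A nonconstant solution of (P) in $\mathcal C$ was found in [BNW] for $p=2$ and $q$ above an eigenvalue threshold, and in [CN1] for $q>p>2$. For $p<2$, the shooting method of [BCN] gives pairs of solutions, but only in sufficiently large balls.

Part (a), the limit $u_q\to G$, and part (c) for $q>2$ are due to Colasuonno, Noris and Verzini [CNV, Theorems 1.1–1.3 and §6]. Their analysis of the limit builds on [GN] and [CN1]. The limit $v_q\to1$ was left open there and proved in [CN2]. To my knowledge, these are the only existing proofs.

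### What is new

The contribution is the proof, which also extends (c) from $q>2$ to $q>p$. The argument of [CNV] imports more than a dozen results from [CN1]. Ours quotes only the three textbook theorems listed in §2.

| Task | In [CNV] and [CN2] | Here |
|---|---|---|
| Lowering the energy inside $\mathcal C$ | truncation, Palais–Smale condition, Lipschitz pseudo-gradient, flow, deformation lemma | one map $T$ (Lemmas 1 and 2) |
| Ground state | mountain pass, then comparison with the Nehari level | a maximum |
| $u_q\to G$ | weak limits and convergence of minimax levels | inequalities (5) |
| Local minimality of $1$ | a Poincaré-type inequality on $\mathcal N_q$, proved by contradiction | expansion at the mean (Lemma 3) |
| Second solution | two-parameter minimax and Miranda's theorem | inequalities (6) |
| $v_q\to1$ | contradiction via a limit problem in a smaller ball | inequalities (9) |

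### Credit for the ideas

The map $T$ is one step of the nonlinear inverse power method, whose monotonicity is well known [Bo, HL, E]. Invariance of $\mathcal C$ under the solution operator is the central idea of [BNW, CN1]; Lemma 1 proves it directly. Invariant cones are combined with convexity in [CM], and with an explicit energy-decreasing step in [KMM]. Using a discrete map instead of a flow in a minimax argument goes back to Birkhoff's curve shortening [Bi]. The mechanism of Lemma 3, that for $p<2$ the gradient term dominates a Taylor remainder, is that of [CNV, §5].

## 2. Standard facts

Let $p^*=Np/(N-p)$ if $N>p$, and $p^*=\infty$ otherwise. We use:

- Rellich's theorem: the embedding $X\subset L^1(B)$ is compact.
- The Sobolev–Poincaré inequality: $\|u-\int u\|_\theta\le C\|u'\|_p$ for $1\le\theta<p^*$.
- Clarkson's theorem: $L^p$ spaces are uniformly convex. Hence so is $X$, through the isometry $u\mapsto(u,u')$.

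Uniform convexity has the following familiar consequence.

**(M)** *Every nonzero $L\in X^*$ has a unique maximizer $z_L$ on the unit sphere of $X$. Every maximizing sequence converges to $z_L$ in norm, and $L\mapsto z_L$ is norm continuous.*

Indeed, a maximizing sequence satisfies $\|z_n+z_m\|\ge L(z_n+z_m)/\|L\|\to2$, so it is Cauchy. Interlacing two such sequences gives uniqueness. If $L_n\to L$, then $(z_{L_n})$ is a maximizing sequence for $L$.

For $z=z_L$, differentiating $L(z+\varepsilon\varphi)/\|z+\varepsilon\varphi\|$ at $\varepsilon=0$ gives
$$
\int\big(|z'|^{p-2}z'\varphi'+|z|^{p-2}z\varphi\big)=\frac{L(\varphi)}{L(z)}\qquad(\varphi\in X). \tag{1}
$$
To check that a radial function solves (P) or (D) weakly, radial test functions suffice, since any test function can be replaced by its spherical mean.

The divergence theorem for the field $xu$ gives $u(1)=\int(u+ru'/N)$. Hence
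$$
|u(1)|\le\|u\|_p+\|u'\|_p\le 2^{1-1/p}\|u\|\le\tfrac32\|u\|\qquad(u\in X). \tag{2}
$$

We work on the closed set
$$
S=\{z\in\mathcal C:\|z\|=1\}.
$$
It is path connected, by normalizing segments. By (2), its elements satisfy $0\le z\le z(1)\le\frac32$.

If $z\in S$ and $m=\int z$, then $|1-m|=\big|\|z\|-\|m\|\big|\le\|z-m\|$. So Poincaré's inequality gives
$$
\|z'\|_p\le\|z-1\|\le2\|z-m\|\le C_0\|z'\|_p\qquad(z\in S), \tag{3}
$$
where $C_0$ depends only on $N$ and $p$.

## 3. Four lemmas

**Lemma 1.** *Let $L(\varphi)=\int h\varphi+\beta\varphi(1)$, where $h=h(r)$ is bounded, nonnegative and nondecreasing, and $\beta\ge0$. If $L\ne0$, then $z_L\in S$.*

*Proof.* Write $z=z_L$, and rescale $L$ so that $L(z)=1$. Since $|z|$ has norm $1$ and $L(|z|)\ge L(z)$, uniqueness gives $z\ge0$.

Suppose $z$ is not nondecreasing. Then there are $0<r_1<r_0<r_2\le 1$ with $z(r_1)>k:=z(r_0)>z(r_2)$. Put
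$$
\varphi=\begin{cases}(z-k)^+\,\mathbf 1_{\{r<r_0\}}&\text{if }h(r_0)\le k^{p-1},\\[2pt] -(k-z)^+\,\mathbf 1_{\{r>r_0\}}&\text{if }h(r_0)>k^{p-1}.\end{cases}
$$
In both cases $\varphi$ is a nonconstant element of $X$ with $\varphi(1)\le0$. Since $h$ is nondecreasing, $(h-z^{p-1})\varphi\le0$ everywhere. Now (1) gives the contradiction
$$
0<\int|\varphi'|^p=\int(h-z^{p-1})\varphi+\beta\varphi(1)\le0. \qquad\square
$$

Fix $q>p$. For $z\in S$ define
$$
\Phi(z)=\int z^q,\qquad \tau(z)=\Phi(z)^{-1/(q-p)},\qquad L_z(\varphi)=\int z^{q-1}\varphi,
$$
and let $Tz$ be the maximizer of $L_z$ on the unit sphere of $X$. By Lemma 1, $T$ maps $S$ into $S$. We have $\Phi(1)=1$, and $T1=1$ because $\int\varphi\le\|\varphi\|$.

**Lemma 2.** *The maps $\Phi$ and $T$ are continuous on $S$. Moreover:*

(i) *$\Phi(Tz)>\Phi(z)$ unless $Tz=z$.*

(ii) *If $z_n\in S$ and $\liminf\Phi(z_n)>0$, then $(Tz_n)$ has a subsequence converging in $S$.*

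*Proof.* By convexity of $s^q$,
$$
\Phi(Tz)-\Phi(z)\ge q\big(L_z(Tz)-L_z(z)\big).
$$
The right side is positive unless $Tz=z$, by (M). This proves (i).

Suppose $z_n\in S$ and $z_n\to z$ in $L^1$. By bounded convergence, $\int z_n^q\to\int z^q$ and $z_n^{q-1}\to z^{q-1}$ in $L^{p/(p-1)}$, so $L_{z_n}\to L_z$ in $X^*$. If $z\neq0$, then (M) shows that $Tz_n$ converges in $X$ to the maximizer of $L_z$. This proves continuity and, with Rellich's theorem, (ii). $\square$

**Lemma 3.** *There are $c,\rho>0$, depending on $N,p,q$, such that*
$$
\Phi(z)\le1-c\|z-1\|^p\qquad\text{for all }z\in S\text{ with }\|z-1\|\le\rho .
$$

*Proof.* Since $p<2$, we can fix $\theta$ with $p<\theta<\min\{2,q,p^*\}$. The derivative of $s^q$ is $(\theta-1)$-Hölder on $[0,2]$, so
$$
s^q\le m^q+qm^{q-1}(s-m)+C|s-m|^\theta\qquad(s,m\in[0,2]).
$$
Take $s=z(r)$ and $m=\int z$, and average. The linear term vanishes. Since $m\le\|z\|_p\le1$, we have $m^q\le\|z\|_p^p=1-\|z'\|_p^p$. The Sobolev–Poincaré inequality therefore gives
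$$
\Phi(z)\le1-\|z'\|_p^p+C'\|z'\|_p^\theta .
$$
As $\theta>p$, the claim follows from (3). $\square$

**Lemma 4.** *If $Tz=z$, then $u=\tau(z)z$ belongs to $C^1(\bar B)$, solves (P), and satisfies*
$$
0\le u'\le u\le A_q:=q^{1/(q-p)}.
$$

*Proof.* By (1) and homogeneity,
$$
\int\big((u')^{p-1}\varphi'+u^{p-1}\varphi\big)=\int u^{q-1}\varphi\qquad(\varphi\in X). \tag{4}
$$
This is the weak form of the equation and the boundary condition in (P). Taking $\varphi(r)=\int_r^1\psi$ with $\psi\in C_c(0,1)$ gives
$$
r^{N-1}u'(r)^{p-1}=\int_0^r(u^{p-1}-u^{q-1})\,s^{N-1}ds\le r^Nu(r)^{p-1}.
$$
Hence $u\in C^1(\bar B)$ and $0\le u'\le u$. It follows that $u(r)\ge e^{r-1}u(1)$. In particular $u>0$ and $u(r)\ge r\,u(1)$. Finally, (4) with $\varphi=1$ gives
$$
u(1)^{p-1}\ge\int u^{p-1}=\int u^{q-1}\ge\frac{N}{N+q-1}\,u(1)^{q-1}\ge\frac{u(1)^{q-1}}q,
$$
so $u(1)\le A_q$. $\square$

Note that $A_q\to1$ as $q\to\infty$.

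## 4. Proof of the theorem

### Step 1. The first solution and its limit

Let $(z_n)$ be a maximizing sequence for the bounded function $\Phi$ on $S$. By Lemma 2, $(Tz_n)$ is also maximizing, and a subsequence converges to a maximizer $U_q\in S$. By Lemma 2(i), $TU_q=U_q$. So $u_q:=\tau(U_q)U_q$ solves (P).

Let $Z$ be the maximizer of $\varphi\mapsto\varphi(1)$ on the unit sphere of $X$, and put $\lambda=Z(1)$. By Lemma 1, $Z\in S$. By (1), $Z/\lambda$ solves (D), so $Z/\lambda=G$. The constant $1$ does not solve (D), so it is not the maximizer, and therefore $\lambda>1$. Now
$$
\lambda\ \ge\ U_q(1)\ \ge\ \|U_q\|_q\ \ge\ \|Z\|_q\ \longrightarrow\ \|Z\|_\infty=\lambda\qquad(q\to\infty). \tag{5}
$$
Thus $U_q(1)\to\lambda$, and (M) gives $U_q\to Z$ in $X$. Also $\tau(U_q)=\|U_q\|_q^{-q/(q-p)}\to1/\lambda$. Hence $u_q\to G$ in $X$.

By (5), $\Phi(U_q)>1$ for large $q$. In Steps 2–4 we take $q$ so large that
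$$
\Phi(U_q)>1,\qquad q\ge\ell,\qquad A_q<\tfrac43 .
$$

### Step 2. The second solution

Let $\Gamma$ be the set of continuous paths in $S$ from $1$ to $U_q$, and put
$$
\mu=\sup_{\gamma\in\Gamma}\ \min_\gamma\Phi>0 .
$$
By Lemma 3, $\|U_q-1\|>\rho$. So every path in $\Gamma$ meets the sphere $\|z-1\|=\rho$, and $\mu\le1-c\rho^p<1$.

Choose $\gamma_n\in\Gamma$ with $\min_{\gamma_n}\Phi\to\mu$. Since $T$ is continuous and fixes both endpoints, $T^2\circ\gamma_n\in\Gamma$. Hence some point $z_n$ of $\gamma_n$ has $\Phi(T^2z_n)\le\mu$. By Lemma 2(i),
$$
\mu-o(1)\le\Phi(z_n)\le\Phi(Tz_n)\le\Phi(T^2z_n)\le\mu. \tag{6}
$$
By Lemma 2(ii), a subsequence of $(Tz_n)$ converges to some $V_q\in S$. By (6) and continuity, $\Phi(V_q)=\Phi(TV_q)=\mu$. Hence $TV_q=V_q$, and $v_q:=\tau(V_q)V_q$ solves (P).

Since $\Phi(V_q)<1<\Phi(U_q)$, and $1$ is the only constant in $S$, the solutions $u_q$ and $v_q$ are distinct and nonconstant.

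### Step 3. The energies

Put $\kappa=\frac1p-\frac1q$. If $z\in S$, $t>0$ and $tz\le2$, the truncation is inactive. In that case
$$
tz\in\mathcal N_q\iff t=\tau(z),\qquad\text{and then}\quad I_q(tz)=\kappa\,\tau(z)^p. \tag{7}
$$
By Lemma 4 this applies to $u_q$, $1$ and $v_q$. All three therefore lie in $\mathcal N_q$. Since $\tau(U_q)<1<\tau(V_q)$, we get $I_q(u_q)<I_q(1)<I_q(v_q)$.

For minimality we use two properties of $f_q$, valid because $q\ge\ell$. First, $f_q(s)\le s^{q-1}$, by comparing derivatives. Second, $f_q(s)/s^{p-1}$ is increasing, since for $s>s_0$ it equals $as^{\ell-p}-bs^{1-p}$ with $a>0$ and $b\ge0$.

Let $w\in\mathcal N_q$ and $z=w/\|w\|$. The function
$$
t^{1-p}\frac{d}{dt}I_q(tw)=\|w\|^p-\int t^{1-p}f_q(tw)\,w
$$
is nonincreasing in $t$ and vanishes at $t=1$. Therefore
$$
I_q(w)=\max_{t>0}I_q(tz)\ge\max_{t>0}\Big(\frac{t^p}p-\frac{t^q}q\Phi(z)\Big)=\kappa\,\tau(z)^p. \tag{8}
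$$
As $U_q$ maximizes $\Phi$, the right side is at least $\kappa\,\tau(U_q)^p=I_q(u_q)$. This proves (a).

### Step 4. The remaining limits

Write $v=v_q$, so that $\|v\|=\tau(V_q)>1$. Use (4) with $\varphi=v$ and with $\varphi=1$, the bound $v\le A_q$, and Hölder's inequality:
$$
1<\|v\|^p=\int v^q\le A_q\int v^{q-1}=A_q\int v^{p-1}\le A_q\|v\|_p^{p-1}\le A_q^p\longrightarrow1. \tag{9}
$$
Thus $\|v_q\|\to1$ and $\|v_q\|_p\to1$, so $\|v_q'\|_p\to0$. By (3), $V_q=v_q/\|v_q\|\to1$ in $X$, and hence $v_q\to1$ in $X$.

By Lemma 4, the families $(u_q)$ and $(v_q)$ are bounded in $C^1(\bar B)$, which embeds compactly in $C^{0,\alpha}(\bar B)$. So both limits also hold in $C^{0,\alpha}(\bar B)$. This proves (b).

### Step 5. Local minimality of the constant

Let $q>p$ be arbitrary; (7) remains valid. Put $\delta_q=\min\{\frac13,\frac\rho2\}$. Let $w\in\mathcal N_q$ with $\|w-1\|\le\delta_q$, and write $w=tz$ with $t=\|w\|$ and $z\in S$.

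Then $\|w-z\|=|t-1|\le\delta_q$, so $\|z-1\|\le\rho$ and $w\le\frac43\cdot\frac32=2$. By (7), convexity of $s\mapsto s^{-1/(q-p)}$, and Lemma 3,
$$
t-1=\tau(z)-1\ge\frac{1-\Phi(z)}{q-p}\ge\frac{c}{q-p}\,\|z-1\|^p .
$$
In particular $0\le t-1\le1$. So, with a constant $C_1$ independent of $w$,
$$
\|w-1\|\le(t-1)+\|z-1\|\le C_1(t-1)^{1/p}.
$$
Using (7) again,
$$
I_q(w)-I_q(1)=\kappa(t^p-1)\ge\kappa(t-1)\ge\kappa\,C_1^{-p}\|w-1\|^p .
$$
This proves (c) and completes the proof of the theorem. $\blacksquare$

## 5. Two complements

**The solution $v_q$ lies at the mountain pass level of $\mathcal N_q$.** For $q$ as in Steps 2–4,
$$
I_q(v_q)=\inf_\sigma\max_\sigma I_q,
$$
where $\sigma$ ranges over the continuous paths in $\mathcal N_q$ from $1$ to $u_q$.

Indeed, $\sigma/\|\sigma\|\in\Gamma$ for every such path, so (8) gives $\max_\sigma I_q\ge\kappa\mu^{-p/(q-p)}=I_q(v_q)$. Conversely, take $\sigma_n=\tau(\gamma_n)\gamma_n$, with $\gamma_n$ from Step 2. The maximum of the norm along $\sigma_n$ tends to $\|v_q\|$, which is at most $A_q<\frac43$ by (9). So for large $n$, (2) and (7) show that $\sigma_n$ lies in $\mathcal N_q$, and $\max_{\sigma_n}I_q\to I_q(v_q)$.

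**All high-energy solutions tend to $1$.** The bounds of Lemma 4 use only (4) and $u\in\mathcal C\setminus\{0\}$. Step 4 uses, in addition, only $\|v\|>1$. For a solution $v$, this condition says that its untruncated energy $\kappa\|v\|^p$ exceeds that of the constant $1$. So Step 4 proves the main theorem of [CN2] in full: every family of such solutions in $\mathcal C$ tends to $1$ in $W^{1,p}(B)\cap C^{0,\alpha}(\bar B)$ as $q\to\infty$.
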